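\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Mob}{\mathcal{M}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Kuramoto Oscillators without Asymptotic Frequencies]{Heteroclinic Switching in the Kuramoto Model: Oscillators without Asymptotic Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-time state of an oscillator network is usually described by the average frequency of each oscillator and the average of the order parameter. We show that these averages need not exist in the classical Kuramoto model, with uniform all-to-all sinusoidal coupling and no phase lag. There is a frequency distribution with ten atoms such that, for every sufficiently large number~$N$ of oscillators, an open set of initial phases gives solutions along which no oscillator has an asymptotic frequency and the squared order parameter has no time average. The running averages oscillate by an amount that is bounded below independently of~$N$, and the effect survives small changes of the ten frequencies and their weights. Its cause is that three populations of identical oscillators lose synchrony in turn, for ever longer periods, following an attracting heteroclinic cycle of a reduced equation.
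\end{abstract}

\maketitle

\section{Introduction}

Coupled oscillators adjust their speeds to one another, and synchronization is commonly diagnosed by comparing the speeds that result in the long run. The standard setting for this is the Kuramoto model~\cite{Kuramoto,Strogatz}
\begin{equation}\label{eq:K}
\dot\theta_k=\omega_k+\frac{K}{N}\sum_{j=1}^N\sin(\theta_j-\theta_k),\qquad k=1,\dotsc,N,
\end{equation}
with $K>0$. Oscillators are grouped by their asymptotic frequencies, or rotation numbers, $\lim_{t\to\infty}\theta_k(t)/t$. Coherence is measured by time averages of the order parameter $R=|N^{-1}\sum_j e^{i\theta_j}|$. These limits exist when the network phase-locks, as it does for almost every given initial condition once the coupling is strong enough~\cite{DorflerBullo,HaRyoo}.

However, little is known about them outside the locked regime, where simulations show chaos already for $N=4$~\cite{Popovych}. Results on partial entrainment~\cite{DeSmetAeyels,BronskiWang,HaRyoo} bound the phase differences within a cluster, but do not show that the cluster has a frequency. The ergodic theorem gives the limits almost everywhere with respect to invariant measures, which may be singular; compare~\cite{BickIsotropy}. For Kuramoto lattices, Ottino-L\"offler and Strogatz~\cite{Spirals} point out that the limits appear to exist numerically and that no proof is known. To our knowledge the question has also been open for~\eqref{eq:K} itself: do asymptotic frequencies exist for Lebesgue almost every initial condition?

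By contrast, a mechanism that destroys time averages is well understood in other systems. Near an attracting heteroclinic cycle the residence times grow geometrically, and averages keep oscillating~\cite{MayLeonard,Gaunersdorfer,Takens}. Phase oscillators support such cycles if the coupling has higher harmonics~\cite{Hansel}. Closest to the present work are the cycles of Komarov and Pikovsky~\cite{KomarovPikovsky} and of Bick~\cite{BickCycles}, in which the coherence of one population decides whether another one synchronizes. Bick proved that this gives robust dissipative cycles, lying in invariant subspaces, between states with different frequencies; their stability is analyzed in~\cite{BickLohse}. In these models the necessary interactions are part of the equations. In~\eqref{eq:K} all pairs attract each other equally, and only the natural frequencies can be chosen.

Here we answer the question in the negative (Theorem~\ref{thm:main}). We find ten frequencies, ten weights and $c>0$ with the following property. If $N$ is large and the oscillators are distributed over these frequencies in approximately the given proportions, then on an open set of initial phases
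\[
\limsup_{t\to\infty}\frac{\theta_k(t)}{t}-\liminf_{t\to\infty}\frac{\theta_k(t)}{t}\geq c\qquad\text{for every }k=1,\dotsc,N,
\]
and the running average of~$R^2$ oscillates by at least~$c$ as well. Three features of the result deserve mention. First, it concerns an open set of initial conditions, whereas a chaotic invariant set by itself may only supply exceptional orbits without averages. Second, it is no finite-size effect, because the frequencies, the weights and~$c$ do not depend on~$N$. Third, it is robust: the frequencies and weights may be perturbed, and a small fraction of arbitrary oscillators may be added. As in~\cite{BickCycles}, the robustness comes from the invariance of synchrony within a population. Our main task is to obtain the interactions that close the cycle from~\eqref{eq:K} alone.

We work upwards from the reduced equation to the full network. Section~\ref{sec:prelim} describes populations by points in the unit disk and introduces a notion of switching that tolerates errors. In Section~\ref{sec:LV} we find an attracting cycle in a special family of Lotka--Volterra equations. Section~\ref{sec:two} realizes these equations by eight populations of two classes with phase-lagged coupling. In Section~\ref{sec:Kuramoto} we generate that coupling inside~\eqref{eq:K} by adding two large clusters, and prove the theorem. Section~\ref{sec:disc} discusses what remains open.

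\section{Preliminaries}\label{sec:prelim}

\subsection{Time averages}
For a bounded continuous function $f:[0,\infty)\to\R$ let $\langle f\rangle_I$ be its average over an interval~$I$, and put
\[
\osc f=\limsup_{T\to\infty}\langle f\rangle_{[0,T]}-\liminf_{T\to\infty}\langle f\rangle_{[0,T]}.
\]
Oscillator~$k$ has an asymptotic frequency if and only if $\osc\dot\theta_k=0$. A \emph{window} is an interval $I=[T,11T/10]$. Since $\langle f\rangle_I=11\langle f\rangle_{[0,11T/10]}-10\langle f\rangle_{[0,T]}$, any two sequences of windows tending to infinity satisfy
\begin{equation}\label{eq:osc}
\limsup_{\ell\to\infty}\big|\langle f\rangle_{I_\ell}-\langle f\rangle_{I'_\ell}\big|\leq 21\osc f.
\end{equation}

\subsection{Populations of identical oscillators}
We rescale time so that $K=1$. Let $\D$ be the open unit disk and write
\[
V_H(z)=\tfrac12\big(H-\bar Hz^2\big),\qquad \Mob_\beta(u)=\frac{u+\beta}{1+\bar\beta u}.
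\]
With $H=N^{-1}\sum_je^{i\theta_j}$, equation~\eqref{eq:K} says that $e^{i\theta_k}$ solves $\dot z=i\omega_kz+V_H(z)$. A \emph{population} is a set of oscillators with the same natural frequency. The next lemma is the reduction of Watanabe and Strogatz~\cite{WS,Marvel}, with an error bound. The \emph{discrepancy} of finitely many points on the circle is the supremum, over all arcs, of the absolute difference between the fraction of points in the arc and its normalized length.

\begin{lem}\label{lem:WS}
Consider a population with frequency~$\omega$ along a solution of~\eqref{eq:K}. Let $z$ solve $\dot z=i\omega z+V_H(z)$ with $z(0)\in\D$, and define continuous angles~$\chi_k$ by $e^{i\theta_k}=\Mob_z(e^{i\chi_k})$. Then $\theta_k-\chi_k$ is bounded and
\[
\dot\chi_k=\omega+\Im(H\bar z).
\]
If the $\chi_k(0)$ have discrepancy~$d$, then the mean of $e^{i\theta_k}$ over the population stays within $2\pi d$ of~$z$ for all time.
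\end{lem}

\begin{proof}
For $w=e^{i\theta_k}$ we have $e^{i\chi_k}=(w-z)/(1-\bar zw)$. The logarithmic derivatives of numerator and denominator are $i\omega-\bar H(w+z)/2$ and $-(\bar Hw+H\bar z)/2$, which gives~$\dot\chi_k$. Up to a constant, $\theta_k-\chi_k=2\arg(1+ze^{-i\chi_k})\in(-\pi,\pi)$. The~$\chi_k$ rotate rigidly, so their discrepancy is constant. The function $\chi\mapsto\Mob_z(e^{i\chi})$ has mean~$z$ and total variation~$2\pi$, and integration by parts gives the last claim.
\end{proof}

Replacing the mean of each population by~$z$ gives the Ott--Antonsen equations~\cite{OA,PikovskyRosenblum}. We need them for slightly more general coupling. A \emph{population system} is an equation on~$\overline\D{}^n$ of the form
\begin{equation}\label{eq:pop}
\dot z_j=i\omega_jz_j+V_{H_j}(z_j),\qquad H_j=\sum_{k=1}^n g_{s(j)s(k)}m_kz_k.
\end{equation}
Here population~$j$ has frequency $\omega_j\in\R$, weight $m_j>0$ and class $s(j)\in\{1,2\}$, and $G=(g_{ss'})$ is a complex $2\times2$ matrix. In a \emph{one-class system with coupling~$g$} we have $H_j=gZ$, where $Z=\sum_km_kz_k$. The Kuramoto model corresponds to $g=1$. We call
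\[
a_j=H_j\bar z_j
\]
the \emph{rate} of population~$j$. Its real part is $-\frac{d}{dt}\log(1-|z_j|^2)$. By Lemma~\ref{lem:WS}, its imaginary part is the frequency shift of the oscillators.

\subsection{Invariant faces and switching}
The face $|z_j|=1$, where population~$j$ is synchronized, is invariant. All errors that we make will respect these faces. Call a smooth vector field~$X$ on~$\overline\D{}^n$, possibly time dependent, \emph{admissible} if $2\Re(\bar z_jX_j)=(1-|z_j|^2)\Lambda^X_j$ with smooth functions~$\Lambda^X_j$. An \emph{$\eta$-solution} of~$X$ is a $C^1$ curve in~$\D^n$ such that, for all~$j$,
\[
|\dot z_j-X_j(z)|\leq\eta,\qquad \Big|\frac{d}{dt}\log(1-|z_j|^2)+\Lambda^X_j(z)\Big|\leq\eta.
\]
We use three consequences of this definition.
\begin{enumerate}
\item If $X$ and $Y$ are admissible and $\eta'$-close in~$C^1$, then an $\eta$-solution of~$X$ is an $(\eta+C\eta')$-solution of~$Y$.
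\item An $\eta$-solution of~$\e X$ is an $(\eta/\e)$-solution of~$X$ in the time~$\e t$.
\item Suppose that a change of coordinates multiplies each $1-|z_j|^2$ by a factor~$e^{k_j}$, and that the change and the~$k_j$ are bounded in~$C^1$ as functions of~$z$, uniformly in time. By the chain rule, it maps $\eta$-solutions to $C\eta$-solutions of the transformed field.
\end{enumerate}
Examples for~(3) are automorphisms of the disk in each coordinate and time-one maps of admissible fields.

\begin{defn}\label{def:switch}
A population system with three marked coordinates $z_1,z_2,z_3$ \emph{switches} if there are $\eta,c>0$ and a nonempty open set $U\subset\D^n$ with the following property. Every $\eta$-solution on $[0,\infty)$ that starts in~$U$ has three sequences of windows $I^J_\ell$, $J\in\mathbb Z/3\mathbb Z$, tending to infinity, such that
\[
\min_{I^J_\ell}\,(1-|z_J|)\geq c,\qquad \lim_{\ell\to\infty}\max_{I^J_\ell}\,(1-|z_{J+1}|)=0.
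\]
\end{defn}

We regard the windows as part of the data. The \emph{contrasts} of a function~$f$ along such an $\eta$-solution are
\[
\Delta_Jf=\langle f\rangle_{I^J_\ell}-\langle f\rangle_{I^{J+1}_\ell}.
\]
Estimates for contrasts are always meant for all sufficiently large~$\ell$, with constants that do not depend on the $\eta$-solution. The contrast of the derivative of a bounded function tends to zero, and we absorb it into the error terms. By~\eqref{eq:osc}, a lower bound for one contrast of~$f$ gives a lower bound for $\osc f$.

\section{Heteroclinic Cycles for Lotka--Volterra Equations}\label{sec:LV}

In this section an $\eta$-solution of a system for the logarithms of positive variables is a $C^1$ curve that satisfies each equation up to an error of at most~$\eta$.

\subsection{A dissipative cycle}
Consider the rock--paper--scissors equation on the open simplex $q_1+q_2+q_3=1$,
\begin{equation}\label{eq:RPS}
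\frac{d}{dt}\log q_j=f_j(q)-\vartheta(t),\qquad f_j(q)=q_{j-1}-q_{j+1}+\tfrac12q_j .
\end{equation}
Indices are taken modulo~$3$, and $\vartheta$ is any function that keeps~$q$ on the simplex. The boundary of the simplex is an attracting heteroclinic cycle. The product $q_1q_2q_3$ is the classical Lyapunov function for it~\cite{MayLeonard,HofbauerSigmund}, and we check that the argument tolerates errors.

\begin{lem}\label{lem:RPS}
Let $q$ be a $\frac1{200}$-solution of~\eqref{eq:RPS} on $[0,\infty)$ with $q_1q_2q_3<10^{-6}$ at $t=0$. For each~$j$ there is a sequence of windows, tending to infinity, on which $q_j\to1$ uniformly.
\end{lem}

\begin{proof}
Put $\eta=\frac1{200}$ and $\Pi=q_1q_2q_3$. From $\sum_j\dot q_j=0$ we get $|\vartheta-\frac12|q|^2|\leq\eta$, where $|q|^2=\sum_jq_j^2\geq\frac13$. Hence $\frac{d}{dt}\log q_j\leq1$ and
\[
\frac{d}{dt}\log\Pi\leq\tfrac12-\tfrac32|q|^2+6\eta.
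\]
If $\Pi\leq10^{-6}$, some component is at most $10^{-2}$, so $|q|^2\geq0.49$. Therefore $\Pi(t)\leq10^{-6}e^{-t/5}$. Moreover, $f_j-f_{j-1}=\frac12q_{j-1}+\frac32q_j-2q_{j+1}\geq\frac12-\frac52q_{j+1}$, so that
\begin{equation}\label{eq:ratio}
q_{j+1}\leq\tfrac1{10}\quad\Longrightarrow\quad\frac{d}{dt}\log\frac{q_j}{q_{j-1}}\geq\tfrac15.
\end{equation}

Start at a time when $q_j$ is a largest component, and follow the solution until $q_{j+1}=q_j$. Whenever $\frac1{10}\leq q_{j-1}/q_j\leq1$ we have $q_{j+1}\leq90\Pi$, and~\eqref{eq:ratio} applies. Thus $q_{j-1}/q_j$ never exceeds~$1$, and after a bounded time it stays at most~$\frac1{10}$. From then on $q_{j+1}/q_j$ grows exponentially, by~\eqref{eq:ratio} with $j+1$ in place of~$j$. So we reach a time with $q_{j+1}=q_j\geq q_{j-1}$, which we call an entry time for $j+1$. Repeating the argument gives entry times in cyclic order. At each of them the smallest component is at most $9\Pi$, so the next one is at least ten time units later.

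Let $T$ be an entry time for~$j$. On $[T,6T/5]$ we have $q_{j+1}(t)\leq10^{-5}e^{t-6T/5}$, and then $q_{j-1}(t)\leq e^{-(t-T)/5}$ by~\eqref{eq:ratio}. Both bounds tend to zero uniformly on the window that starts at $21T/20$.
\end{proof}

\subsection{Interactions determined by frequencies}
The oscillators will provide only a restricted family of Lotka--Volterra equations, namely
\begin{equation}\label{eq:LV}
\frac{d}{dt}\log p_J=\lambda_J-d_Jp_J-\sum_{L\neq J}\frac{p_L}{\nu_L-\nu_J},\qquad J=0,1,2,3,
\end{equation}
with arbitrary real $\lambda_J,d_J$ and distinct~$\nu_J$. We use the variable~$p_0$ to hold the other three near the simplex.

\begin{lem}\label{lem:LV}
For every sufficiently small $h>0$ there are parameters $\lambda,d,\nu$, a bounded set~$B$ and a nonempty open set $U_0\subset(0,\infty)^4$ with the following properties. Every $\frac12h^2$-solution of~\eqref{eq:LV} that starts in~$U_0$ stays in~$B$ for as long as it is defined. If it is defined on $[0,\infty)$, there are windows $I^j_\ell$, $j\in\mathbb Z/3\mathbb Z=\{1,2,3\}$, tending to infinity, on which $p_j=1+O(h)$ and the other two of $p_1,p_2,p_3$ tend to zero uniformly. Moreover, $\Delta_1p_0=-h^{-1}+O(1)$.
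\end{lem}

\begin{proof}
The indices $j,k$ range over $1,2,3$. Put $\nu=(-h^{-1},0,\frac12,1)$, $\tau_j=(1+h\nu_j)^{-1}$, $(l_1,l_2,l_3)=(1,0,-1)$, and
\[
d_0=h^3,\qquad d_j=-\tfrac12,\qquad\lambda_0=h^{-2}+h,\qquad\lambda_j=l_j-h^{-4}\tau_j.
\]
Define $\mu$, $s$ and~$\xi$ by $p_0=h^{-5}-\mu/h$, $s=\sum_k\tau_kp_k-1$ and $\xi=h\mu-s$. With errors $|e_J|\leq\frac12h^2$ the equations read
\begin{equation}\label{eq:LV2}
\frac{d}{dt}\log p_0=h\xi+e_0,\qquad\frac{d}{dt}\log p_j=u_j(p)-\tau_j\mu+e_j,
\end{equation}
where
\begin{gather*}
u_1=1+\tfrac12p_1-2p_2-p_3,\qquad u_2=2p_1+\tfrac12p_2-2p_3,\\
u_3=-1+p_1+2p_2+\tfrac12p_3.
\end{gather*}
Let $B$ be the set where $|s|\leq6h$ and $|\xi|\leq h$. On~$B$ we have $p_1+p_2+p_3=1+O(h)$, $|\mu|\leq7$ and $|u_j|\leq3+O(h)$. Hence
\[
\dot s=\sum_k\tau_kp_k(u_k-\tau_k\mu+e_k)
\]
satisfies $|\dot s|\leq11$. If $s=\pm6h$, then $\pm\mu\geq5$ and $|s|$ decreases. Next,
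\[
\dot\xi=-h^3p_0(\xi+e_0/h)-\dot s,
\]
so $\frac{d}{dt}|\xi|\leq-\frac12h^4p_0+11<0$ if $|\xi|=h$. Thus solutions cannot leave~$B$.

Put $q_j=p_j/(p_1+p_2+p_3)$. On the simplex one checks that $u_j(q)=f_j(q)+q_1-q_3$. So $q$ is an $O(h)$-solution of~\eqref{eq:RPS}. Let $U_0$ be the part of the interior of~$B$ where $q_1q_2q_3<10^{-6}$, and take the windows from Lemma~\ref{lem:RPS}. Finally, $\log p_j$ is bounded on~$I^j_\ell$. Averaging~\eqref{eq:LV2} therefore gives $\langle\mu\rangle_{I^j_\ell}=l_j+\frac12+O(h)$, and $\Delta_1p_0=-\Delta_1\mu/h=-h^{-1}+O(1)$.
\end{proof}

\section{Switching for Two Classes of Populations}\label{sec:two}

For $|g|=1$ and $0<b\leq1$ define
\begin{equation}\label{eq:G}
G(g,b)=\begin{pmatrix}(1-ibg)\,g&(1-ibg)\,ib\\(1-ib\bar g)\,ib&(1-ib\bar g)\,\bar g\end{pmatrix}.
\end{equation}
Section~\ref{sec:Kuramoto} explains where this matrix comes from. Here we take $b=1$ and $g=e^{i\alpha}$ with $\alpha$ small, so that
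\[
g_{11}=g-ig^2,\qquad g_{12}=i+g,\qquad g_{21}=i+\bar g,\qquad g_{22}=\bar g-i\bar g^2.
\]

\subsection{Local dynamics of a pair}
A \emph{pair} consists of a population~$z$ of class~$1$, with weight~$1$ and frequency~$\gamma$, and a population~$w$ of class~$2$, with weight~$m$ and frequency~$0$. Its fields are $H_s=g_{s1}z+g_{s2}mw$. As in the two-population model of~\cite{Abrams}, we consider the face $|w|=1$. Write $z\bar w=re^{i\varphi}$, $\rho=1-r$, and
\[
A=mg_{12}e^{-i\varphi},\qquad B=g_{21}e^{i\varphi}.
\]
The rates are $a_z=r^2g_{11}+rA$ and $a_w=mg_{22}+rB$. The dynamics are $\dot\rho=-\rho\Lambda$ and $\dot\varphi=F$, where
\[
\Lambda=\frac{1+r}{2}\Re(rg_{11}+A),\qquad F=\gamma+\frac{1+r^2}{2r^2}\Im a_z-\Im a_w.
\]
Put $\kappa=-\partial_\varphi F$ and $E=|H_1|^2-|H_2|^2$. A prime denotes the derivative with respect to~$\rho$ along level curves of~$F$, that is, $f'=\partial_\rho f+\kappa^{-1}\partial_\rho F\,\partial_\varphi f$.

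We look for a locked state in which the synchrony of~$z$ is neutral to both first and second order in~$\rho$. Weak interactions with other pairs can then decide whether~$z$ synchronizes.

\begin{lem}\label{lem:pair}
For every sufficiently small $x>0$ there are $\alpha=-\frac32x^2+O(x^3)$, $m=1+x+O(x^2)$ and~$\gamma$ such that the following holds at $\rho=0$, $\varphi=x-\frac\pi2$.
\begin{enumerate}
\item[(i)] $F=\Lambda=\Lambda'=0$, and the derivative of $(F,\Lambda,\Lambda')$ with respect to $(\varphi,m,\gamma)$ is invertible.
\item[(ii)] $\kappa>0$, $\partial_\varphi\Lambda>0$, $E'>0$ and $\Re a_w>\frac32$.
\item[(iii)] $a_z'=i(2-4x)+O(x^2)$ and $a_w'=-4x+i(2-2x)+O(x^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho=0$ and $\varphi=x-\frac\pi2$, with $(\alpha,x)$ near $(0,0)$. Then $\Re(g_{12}e^{-i\varphi})$ is near~$-1$. So $\Lambda=0$, which means $\Re A=-\Re g_{11}$, determines~$m$, and then $F=0$ determines~$\gamma$. At such a point
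\begin{gather*}
\partial_\rho\Lambda=\Re A,\qquad\partial_\varphi\Lambda=\Im A,\\
\partial_\rho F=\Im(B-g_{11}),\qquad\kappa=\Re(B-g_{11}).
\end{gather*}
Consequently $\kappa\Lambda'=\Re\big(\bar A(B-g_{11})\big)=m\,\Theta(\alpha,x)$. Using $\bar g_{12}g_{21}=1+\bar g^2$ and $\bar g_{12}g_{11}=-2ig(1+\sin\alpha)$ we find
\[
\Theta(\alpha,x)=2(1+\sin\alpha)\cos(x+\alpha)-2\cos\alpha\cos(2x-\alpha).
\]
We have $\Theta(0,x)=3x^2+O(x^4)$ and $\partial_\alpha\Theta(0,0)=2$. Hence $\Theta=0$ has a solution $\alpha=-\frac32x^2+O(x^3)$, and there $\partial_x\Theta=6x+O(x^2)$. For this~$\alpha$, up to errors $O(x^2)$,
\begin{gather*}
g_{11}=g_{22}=1-i,\qquad m=1+x,\qquad \kappa=x,\\
A=-1+i(1+2x),\qquad B=1+x-i(1-x).
\end{gather*}
In particular $\kappa>0$ and $\Lambda'=0$. Of the three functions in~(i) only $F$ depends on~$\gamma$, and $\partial_\gamma F=1$. Also $\partial_m\Lambda\neq0$, and along the curve $\Lambda=0$ the derivative of~$\Lambda'$ with respect to~$\varphi$ is $m\,\partial_x\Theta/\kappa\neq0$. This proves~(i).

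From $\Lambda'=0$ we get $\varphi'=-\Re A/\Im A=1-2x+O(x^2)$. Inserting this into
\[
a_z'=-2g_{11}-A(1+i\varphi'),\qquad a_w'=B(i\varphi'-1)
\]
gives~(iii). Finally, $a_z=O(x)$, $a_w=2-2i+O(x)$ and $E=|a_z|^2/r^2-|a_w|^2$. Hence $E'=8+O(x)$, and (ii) follows.
\end{proof}

From now on $x$ is a fixed small number and $\alpha<0$ is given by the lemma. The constants in error terms $O(x^k)$ are absolute. All other constants may depend on~$x$ and on parameters chosen earlier. We put
\[
\Gamma=\frac{E'\,\partial_\varphi\Lambda}{2\kappa}>0,
\]
evaluated at the point of Lemma~\ref{lem:pair}.

\subsection{Global dynamics of four pairs}
Consider the population system formed by four pairs $(z_J,w_J)$, $J=0,1,2,3$, with parameters $(m_J,\gamma_J)$ near $(m,\gamma)$. We add $\nu_J/\e$ to both frequencies of pair~$J$. The vector field is $\e^{-1}\Rot+X$, where the linear field~$\Rot$ rotates pair~$J$ with speed~$\nu_J$. The torus~$\T^4$ acts by rotating the pairs independently. Write $H^J_s=g_{s1}z_J+g_{s2}m_Jw_J$ for the field of pair~$J$.

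\begin{lem}\label{lem:NF}
Suppose that the~$\nu_J$ are rationally independent. For small~$\e$, a composition of time-one maps of admissible fields of size~$O(\e)$ transforms $\e^{-1}\Rot+X$ into
\[
\e^{-1}\Rot+X_0+\e X_1+\e^2X_2+\e^3X_3+O(\e^4),
\]
with the remainder estimated in~$C^1$. The~$X_k$ are admissible, polynomial, $\T^4$-equivariant and smooth in the parameters. The field~$X_0$ describes four uncoupled pairs. The component of~$X_1$ for the coordinate~$y$ of class~$s$ in pair~$J$ is
\begin{equation}\label{eq:shift}
iy\sum_{L\neq J}\frac{|H^L_s|^2}{2(\nu_L-\nu_J)}+\big(\text{a function of }z_J\text{ and }w_J\big).
\end{equation}
\end{lem}

\begin{proof}
This is the usual normal form procedure~\cite{SVM}. The admissible fields that are polynomial in the coordinates and their conjugates form a $\T^4$-invariant Lie algebra. Each of them lies in a finite-dimensional invariant subspace. By rational independence, the bracket with~$\Rot$ is invertible on the part of this subspace with zero torus average. Four successive steps thus remove the nonequivariant terms of orders $1,\e,\e^2,\e^3$ by admissible generators.

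The field~$X_0$ is the torus average of~$X$. Write the original coordinates as $\mathrm{id}+\e P+O(\e^2)$ in terms of the new ones. Then $DP\,\Rot-\Rot P=X-X_0$, and $X_1$ is the torus average of $DX\,P$. The $y$-component of $X-X_0$ is $\sum_{L\neq J}V_{H^L_s}(y)$, so
\[
P_y=\sum_{L\neq J}\frac{H^L_s+\bar H^L_sy^2}{2i(\nu_L-\nu_J)}.
\]
In $DX\,P$, the variation of the argument of $V_{H^L_s}(y)$ gives $-\bar H^L_syP_y$. Its equivariant part is the $L$th term of the sum in~\eqref{eq:shift}. The variation of~$H^L_s$ is a linear combination of $P_{z_L}$ and~$P_{w_L}$. Of these, only the terms $H^J_1$ and~$H^J_2$ rotate like~$y$, and they depend on pair~$J$ alone. The term $DX_0\,P$ has zero average.
\end{proof}

Equation~\eqref{eq:shift} says that a pair shifts the two frequencies of every other pair by different amounts, and that these depend on its coherence. This produces the interaction in~\eqref{eq:LV}.

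\begin{thm}\label{thm:two}
There is a switching system of eight populations with matrix $G(e^{i\alpha},1)$, and a constant $c_0>0$, with the following properties.
\begin{enumerate}
\item[(i)] For each population~$j$ there is~$J$ with $|\Delta_J\Im a_j|\geq c_0$.
\item[(ii)] There are real numbers~$D$, depending on the solution and on~$\ell$, such that $|D|\geq c_0$, $|\Delta_1a_j|\leq10|D|$ for all~$j$, and
\[
\sum_{s(j)=1}m_j\,\Delta_1a_j+\sum_{s(j)=2}m_j\,\overline{\Delta_1a_j}=\big({-4}(1+i)x+O(x^2)\big)D.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Fix a small~$h$ and take $\lambda,d,\nu$ from Lemma~\ref{lem:LV}. Perturb~$\nu$ to a rationally independent vector, so slightly that the right-hand side of~\eqref{eq:LV} changes by less than $\frac14h^2$ on a neighborhood of the bounded set in that lemma. The conclusions of the lemma then hold for $\frac14h^2$-solutions.

\emph{Choice of parameters.} Drop the remainder in Lemma~\ref{lem:NF}, restrict to $|w_0|=\dotsb=|w_3|=1$, and factor out~$\T^4$. For $\rho,\varphi\in\R^4$ this gives equations
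\[
\dot\rho_J=-\rho_J\Lambda_J(\rho,\varphi),\qquad\dot\varphi_J=F_J(\rho,\varphi),
\]
which are smooth in~$\e$ and in the parameters. At $\e=0$ they describe four isolated pairs. Let
\[
M=\partial_\rho\Lambda-\partial_\varphi\Lambda\,(\partial_\varphi F)^{-1}\partial_\rho F,
\]
a $4\times4$ matrix. By Lemma~\ref{lem:pair}(i) and the implicit function theorem there are $\varphi^*_J,m_J,\gamma_J$, within $O(\e)$ of the values in that lemma, such that
\[
F_J=0,\qquad\Lambda_J=-\e^3\lambda_J,\qquad M_{JJ}=\e\Gamma d_J\qquad\text{at }(0,\varphi^*).
\]
By~\eqref{eq:shift}, up to $O(\e^2)$ the state of a pair $L\neq J$ does not enter~$\Lambda_J$, and it enters~$F_J$ only through the term $\e E(\rho_L,\varphi_L)/(2(\nu_L-\nu_J))$. Let $\varphi=\phi(\rho)$ solve $F=0$ with $\phi(0)=\varphi^*$. Then at $\rho=0$
\[
\frac{\partial\phi_J}{\partial\rho_L}=\frac{\e E'}{2\kappa(\nu_L-\nu_J)}+O(\e^2),\qquad M_{JL}=\frac{\e\Gamma}{\nu_L-\nu_J}+O(\e^2).
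\]
Put $\rho=\e^2p/\Gamma$. For bounded~$p$, Taylor's formula gives
\begin{equation}\label{eq:Lambda}
-\Lambda_J(\rho,\phi(\rho))=\e^3\Big(\lambda_J-d_Jp_J-\sum_{L\neq J}\frac{p_L}{\nu_L-\nu_J}\Big)+O(\e^4).
\end{equation}

\emph{Switching.} Consider an $\e^4$-solution of the eight populations in the new coordinates, and put $\psi=\varphi-\phi(\rho)$. Suppose that initially
\[
p\in U_0,\qquad|\psi|<\e^4,\qquad 0<1-|w_J|^2<\e^4\quad\text{for all }J.
\]
These conditions define a nonempty open subset of~$\D^8$. Follow the solution for as long as $p$ is in the neighborhood chosen above, $|\psi|\leq\e^3$ and $1-|w_J|^2\leq\e^4$. During this time $1-|w_J|^2$ decreases, since $\Re a_w>\frac32$ in Lemma~\ref{lem:pair}, and
\[
\frac{d}{dt}\log\rho_J=-\Lambda_J(\rho,\varphi)+O(\e^4),\qquad\dot\varphi=F(\rho,\varphi)+O(\e^4).
\]
In particular $\dot\rho=O(\e^5)$. As $\partial_\varphi F=-\kappa\,\mathrm{Id}+O(\e)$, we obtain $\frac{d}{dt}|\psi|\leq-\frac\kappa2|\psi|+O(\e^4)$, and therefore $\psi=O(\e^4)$. By~\eqref{eq:Lambda}, $p$ is an $O(\e)$-solution of~\eqref{eq:LV} in the time~$\e^3t$. For small~$\e$, Lemma~\ref{lem:LV} confines~$p$, so none of the three bounds ever fails. The same lemma provides windows on which $\rho_J$ is bounded below and $\rho_{J+1}\to0$. The change of coordinates alters $1-|z_J|$ by a bounded factor, so the system switches.

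\emph{Contrasts.} In the new coordinates a rate takes the form $f_0+\e f_1+\e^2f_2+O(\e^3)$ with polynomials~$f_k$. The torus average of~$f_0$ is the corresponding rate of the isolated pair. Suppose that a polynomial~$f$ transforms under~$\T^4$ by a character $n\neq0$. Along the solution,
\[
\dot f=i\e^{-1}(n\cdot\nu)f+\tilde f+O(\e^4),
\]
where $\tilde f$ is a polynomial with the same character and bounded coefficients. On late windows this gives $|\langle f\rangle|\leq C\e|\langle\tilde f\rangle|+O(\e^5)$, and three such steps give $\langle f\rangle=O(\e^3)$. The invariant parts of the~$f_k$ are smooth functions of $(\rho,\varphi,|w|)$. This point is within $O(\e^4)$ of $(\rho,\phi(\rho),1)$, and $\rho=O(\e^2)$. Hence every contrast~$\Delta$ satisfies
\[
\Delta a_{z_L}=a_z'\,\Delta\rho_L+O(\e^3),\qquad\Delta a_{w_L}=a_w'\,\Delta\rho_L+O(\e^3).
\]
By Lemma~\ref{lem:LV}, $\Delta_Lp_L=1+O(h)$ for $L=1,2,3$, and $\Delta_1p_0=-h^{-1}+O(1)$. Since $\Im a_z'$ and $\Im a_w'$ are close to~$2$, we get~(i) with $c_0=\e^2/\Gamma$. For~(ii) put $D=\sum_L\Delta_1\rho_L$. The term $L=0$ dominates, so $|D|\geq c_0$ and $|\Delta_1\rho_L|\leq2|D|$. The claim now follows from Lemma~\ref{lem:pair}(iii), which gives
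\[
a_z'+m\,\overline{a_w'}=-4(1+i)x+O(x^2).\qedhere
\]
\end{proof}

\section{Switching in the Kuramoto Model}\label{sec:Kuramoto}

\subsection{Populations drifting past a large cluster}
Small populations that drift past a large synchronized cluster also interact through the recoil of the cluster. After averaging, this interaction has a phase lag, much as in the averaging of Josephson junction arrays by Wiesenfeld and Swift~\cite{WiesenfeldSwift}. Populations that drift in opposite directions form the two classes of~\eqref{eq:G}.

Let $|g|=1$, $\Re g>0$, $0<b<1$ and $\beta=ibg$. Let~$Y$ be a switching system with matrix $G(g,b)$, coordinates~$y_j$, weights~$m_j$ and rates~$a^Y_j$. Its second class may be empty. We consider one-class systems with coupling~$g$ that consist of a population~$z_*$ of weight~$1$ and populations~$z_j$ of weights~$\e m_j$. Write
\[
\theta_*=\arg z_*,\qquad\zeta_j=z_je^{-i\theta_*},\qquad W=\sum_jm_j\zeta_j.
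\]
For a smooth function $\Phi(\zeta)$, let $\hat\Phi(y)$ be its average over $\tau\in[0,2\pi]$ after substituting $\zeta_j=\Mob_\beta(e^{i\tau}y_j)$ in class~$1$ and $\zeta_j=\Mob_{-\beta}(e^{-i\tau}\bar y_j)$ in class~$2$.

\begin{lem}\label{lem:cluster}
For every sufficiently small~$\e$ the frequencies can be chosen so that this one-class system switches, with $\eta=\e^3$. Each of the $\eta$-solutions concerned determines an approximate solution of~$Y$ as in Definition~\ref{def:switch}, and corresponding contrasts are related as follows.
\begin{enumerate}
\item[(i)] $\Delta\Phi(\zeta)=\Delta\hat\Phi(y)+O(\e)$ for every smooth~$\Phi$.
\item[(ii)] $\Delta a_j=\e\,\Delta a^Y_j+O(\e^2)$ in class~$1$, and $\Delta a_j=\e\,\overline{\Delta a^Y_j}+O(\e^2)$ in class~$2$.
\item[(iii)] With $S=\sum_jm_j\Delta a_j$,
\begin{align*}
\Delta a_*&=\e g^2\bar S-\e^2g\,\Delta|W|^2+O(\e^3),\\
\Delta|Z|^2&=2\e\Re(g\bar S)-\e^2\Delta|W|^2+O(\e^3).
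\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Put $\omega=(1+b^2)/(2b)$ and $\Omega=(1-b^2)/(2b)$. Give~$z_*$ the frequency $-\Im g$, and give~$z_j$ the frequency $\pm\omega+\e\gamma_j$. Here and below the upper sign refers to class~$1$. The~$\gamma_j$ are chosen later.

Consider an $\e^3$-solution with $1-|z_*|^2<\e^3$ at $t=0$. This inequality persists, because it implies $\Re a_*=\Re g+O(\e)>\e^3$. Therefore $\dot\theta_*=\e\Im(gW)+O(\e^3)$, and $\zeta$ is an $O(\e^3)$-solution of
\begin{equation}\label{eq:zeta}
\dot\zeta_j=X^\pm(\zeta_j)+\e P_j(\zeta),
\end{equation}
where
\begin{align*}
X^\pm(\zeta)&=\pm i\omega\zeta+V_g(\zeta)=-\tfrac12\bar g\,(\zeta\mp\beta)(\zeta\mp\beta/b^2),\\
P_j(\zeta)&=i\big(\gamma_j-\Im(gW)\big)\zeta_j+V_{gW}(\zeta_j).
\end{align*}
The field~$X^\pm$ generates automorphisms of the disk that fix~$\pm\beta$, and its derivative there is~$\pm i\Omega$. It is thus removed by the substitution
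\[
\zeta_j=\Psi^\pm_t(v_j):=\Mob_{\pm\beta}(e^{\pm i\Omega t}v_j).
\]
Using $\Mob_\beta'(u)=(1-b^2)/(1+\bar\beta u)^2$, we find in class~$1$
\begin{equation}\label{eq:v}
\dot v_j=\e\big(i\varpi_jv_j+V_{\tilde H}(v_j)\big),
\end{equation}
with
\begin{align*}
(1-b^2)\varpi_j&=(1+b^2)\big(\gamma_j-\Im(gW)\big)+2\Im(gW\bar\beta),\\
(1-b^2)\tilde H&=e^{-i\Omega t}\big(2i\gamma_j\beta+(1-\beta)(gW+\beta\bar g\bar W)\big).
\end{align*}
In class~$2$ the same formulas hold with $(\beta,\Omega)$ replaced by $(-\beta,-\Omega)$.

The right-hand side of~\eqref{eq:v} is periodic in~$t$. We average it with the help of
\begin{equation}\label{eq:series}
\Mob_\beta(u)=\beta+(1-b^2)\sum_{n\geq1}(-\bar\beta)^{n-1}u^n.
\end{equation}
Put $y_j=v_j$ in class~$1$ and $y_j=\bar v_j$ in class~$2$, and let $Z_s=\sum_{s(j)=s}m_jy_j$. The average of~$W$ does not depend on~$v$. The averages of $We^{-i\Omega t}$ and $\bar We^{-i\Omega t}$ are $(1-b^2)Z_1$ and $(1-b^2)Z_2$. So the averaged fields acting on~$y_j$ in the two classes are
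\[
(1-ibg)(gZ_1+ibZ_2)\qquad\text{and}\qquad(1-ib\bar g)(ibZ_1+\bar gZ_2),
\]
as in~\eqref{eq:G}. The average of~$\varpi_j$ is a constant. We choose~$\gamma_j$ so that it equals~$\pm1$ times the frequency of population~$j$ in~$Y$. For fixed frequencies and weights of~$Y$, the~$\gamma_j$ remain bounded as $b\to1$. The averaged system is now~$\e Y$.

The primitive in~$t$ of the oscillating part of~\eqref{eq:v} is a periodic admissible field of size~$O(\e)$. The time-one map of its negative transforms~\eqref{eq:v} into the averaged system, up to $O(\e^2)$ in~$C^1$. After this change, $y$ is an $O(\e)$-solution of~$Y$ in the time~$\e t$. We require that $y(0)$ lies in the open set of~$Y$, which is a nonempty open condition, and divide the windows by~$\e$. All substitutions alter $1-|z_j|$ by bounded factors, so the one-class system switches.

A smooth function of $(t,v)$ that is periodic in~$t$ with zero average is the partial derivative in~$t$ of a bounded function. As $\dot v=O(\e)$, its contrast is~$O(\e)$. This proves~(i).

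For~(ii), note that
\begin{equation}\label{eq:rates}
a_j=g(1+\e W)\bar\zeta_j+O(\e^3),\qquad a_*=g(1+\e W)+O(\e^3).
\end{equation}
Regard~$W$ as a given function of time. Then~\eqref{eq:zeta} and~\eqref{eq:v} are holomorphic in $\zeta_j$ and~$v_j$, and they are conjugate by~$\Psi^\pm_t$. Differentiating the conjugacy equation with respect to~$v_j$ gives
\begin{multline*}
i\big({\pm\omega}+\e\gamma_j-\e\Im(gW)\big)-\bar a_j\\
=\frac{d}{dt}\log(\Psi^\pm_t)'(v_j)+\e\big(i\varpi_j-\overline{\tilde H}v_j\big)+O(\e^3).
\end{multline*}
The logarithm is $\pm i\Omega t$ plus a bounded function. The averages of $W$ and~$\varpi_j$ over a period are constants. The average of $\tilde H\bar v_j$ is $a^Y_j$ in class~$1$ and $\overline{a^Y_j}$ in class~$2$. Taking contrasts proves~(ii).

Finally, \eqref{eq:rates} gives $W=g\sum_jm_j\bar a_j-\e|W|^2+O(\e^3)$. Inserting this into the formula for~$a_*$ and into $|Z|^2=|1+\e W|^2+O(\e^3)$ proves~(iii).
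\end{proof}

\subsection{Adding two clusters}
We apply Lemma~\ref{lem:cluster} twice. The first cluster removes the two classes and the second removes the phase lag~$\alpha$. To follow the order parameter through the second step, we need one more function of a one-class system:
\[
Q=\sum_{j,k}m_jm_k\,f(z_j\bar z_k),\qquad f(\zeta)=\frac{\zeta}{1-\zeta\tan^2\alpha}.
\]
The sum runs over all populations, with their weights. Note that $df/d\zeta=1+O(x^4)$ for $|\zeta|\leq3$.

\begin{lem}\label{lem:nine}
There is a switching one-class system of nine populations with coupling~$e^{i\alpha}$, and a constant $c_1>0$, such that each population~$j$ satisfies $|\Delta_J\Im a_j|\geq c_1$ for some~$J$, and
\[
\big|\Delta_1|Z|^2\big|\geq c_1,\qquad\Delta_1Q=(1+O(x))\,\Delta_1|Z|^2.
\]
\end{lem}

\begin{proof}
Let $g=e^{i\alpha}$. In the system of Theorem~\ref{thm:two}, replace $G(g,1)$ by $G(g,b)$ with $b<1$ close to~$1$. The vector field and the rates change by $O(1-b)$. After halving~$\eta$, the new system~$Y$ still switches, and the estimates of the theorem hold up to $O(1-b)$. Apply Lemma~\ref{lem:cluster} to~$Y$. Part~(ii) of that lemma gives the claim about~$\Im a_j$ for the eight small populations.

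Write $\Delta=\Delta_1$. In this proof $o(1)$ denotes a term that becomes arbitrarily small when first $b$ is taken close to~$1$ and then $\e$ is taken small. Since $|D|\geq c_0$, such a term can be absorbed into $O(x^2)D$. By~\eqref{eq:series}, the average of $|\Mob_\beta(e^{i\tau}y)-\beta|^2$ over~$\tau$ is at most $1-b^2$ for all $|y|\leq1$. Hence Lemma~\ref{lem:cluster}(i) gives
\begin{equation}\label{eq:small}
\Delta\Phi(\zeta)=o(1)
\end{equation}
for every smooth~$\Phi$ whose Lipschitz constant stays bounded as $b\to1$. This applies to~$|W|^2$. Theorem~\ref{thm:two}(ii) and Lemma~\ref{lem:cluster}(ii) give $S=\e\big({-4}(1+i)x+O(x^2)\big)D$. Since $g=1+O(x^2)$, Lemma~\ref{lem:cluster}(iii) yields
\begin{equation}\label{eq:nine}
\Delta\Im a_*=\e^2\big(4x+O(x^2)\big)D,\qquad\Delta|Z|^2=\e^2\big({-8}x+O(x^2)\big)D.
\end{equation}

It remains to treat
\[
Q=f(1)+2\e\Re\sum_jm_jf(\zeta_j)+\e^2\sum_{j,k}m_jm_kf(\zeta_j\bar\zeta_k)+O(\e^3),
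\]
where the sums now run over the populations of~$Y$. The double sum has contrast~$o(1)$ by~\eqref{eq:small}. Interpolating~$f$ linearly at the two zeros of~$X^\pm$, we can write
\[
f(\zeta)=\mathrm{const}+k_\pm\zeta+\frac{df_\pm}{d\zeta}(\zeta)\,X^\pm(\zeta),\qquad k_\pm=1+O(x^4).
\]
Here $f_\pm$ is holomorphic and bounded on $|\zeta|\leq2$, uniformly as $b\to1$. By~\eqref{eq:zeta}, the last term evaluated at~$\zeta_j$ equals
\[
\frac{d}{dt}f_\pm(\zeta_j)-\e\,\frac{df_\pm}{d\zeta}(\zeta_j)P_j(\zeta)+O(\e^3).
\]
Its contrast is $\e\,o(1)$ by~\eqref{eq:small}, because the~$\gamma_j$ are bounded. Also $\Delta\zeta_j=g\,\overline{\Delta a_j}+\e\,o(1)$ by~\eqref{eq:rates} and~\eqref{eq:small}, and $|\Delta a_j|\leq11\e|D|$. Altogether,
\[
\Delta Q=2\e\Re(g\bar S)+\e^2O(x^4)D+\e^2o(1)=\e^2\big({-8}x+O(x^2)\big)D.
\]
Comparison with~\eqref{eq:nine} finishes the proof.
\end{proof}

\begin{lem}\label{lem:ten}
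There is a switching one-class system of ten populations with coupling~$1$ and total weight~$1$, and a constant $c_2>0$, such that $\big|\Delta_1|Z|^2\big|\geq c_2$ and each population~$j$ satisfies $|\Delta_J\Im a_j|\geq c_2$ for some~$J$.
\end{lem}

\begin{proof}
Put $b=-\tan\alpha\in(0,1)$. The upper left entry of $G(1,b)$ is $1-ib=e^{i\alpha}/\cos\alpha$. After multiplying its weights by $\cos\alpha$, we may therefore regard the system of Lemma~\ref{lem:nine} as a system~$Y$ with matrix $G(1,b)$ and empty second class. Let $Z^Y$ and~$Q$ be the functions of that lemma, formed with the original weights. In terms of the new weights,
\[
\sum_jm_ja^Y_j=e^{i\alpha}\cos\alpha\,|Z^Y|^2.
\]
Apply Lemma~\ref{lem:cluster} with $g=1$ and a new small~$\e$. Part~(ii) takes care of the nine small populations. With $\Delta=\Delta_1$, it also gives $S=\e e^{i\alpha}\cos\alpha\,\Delta|Z^Y|^2+O(\e^2)$. By~\eqref{eq:series} and Parseval's identity,
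\begin{align*}
\widehat{|W|^2}&=\mathrm{const}+(1-b^2)^2\sum_{n\geq1}b^{2n-2}\Big|\sum_jm_jy_j^n\Big|^2\\
&=\mathrm{const}+(1-b^2)^2\cos^2\!\alpha\;Q.
\end{align*}
Parts (i) and~(iii) now give
\begin{align*}
\Delta\Im a_*&=-\e^2\sin\alpha\cos\alpha\,\Delta|Z^Y|^2+O(\e^3),\\
\Delta|Z|^2&=\e^2\cos^2\!\alpha\,\big(2\Delta|Z^Y|^2-(1-b^2)^2\Delta Q\big)+O(\e^3)\\
&=\e^2(1+O(x))\,\Delta|Z^Y|^2+O(\e^3).
\end{align*}
Since $\alpha\neq0$, both are bounded away from zero once $\e$ is fixed and small. A rescaling of time makes the total weight equal to~$1$.
\end{proof}

\subsection{Finite networks}
By Lemma~\ref{lem:WS}, a finite network gives an approximate solution of a population system for all time. We can now prove the main result.

\begin{thm}\label{thm:main}
There are weights $m_1,\dotsc,m_{10}>0$ with sum~$1$, frequencies $\omega^*_1,\dotsc,\omega^*_{10}$, and constants $c,\delta,N_0>0$ with the following property. Consider the Kuramoto model~\eqref{eq:K} with $K=1$ and $N\geq N_0$. Suppose that it contains ten disjoint populations, where population~$\sigma$ has size~$N_\sigma$ with $|N_\sigma/N-m_\sigma|\leq\delta$ and a frequency within~$\delta$ of~$\omega^*_\sigma$. Any remaining oscillators may have arbitrary frequencies. Then there is a nonempty open set of initial phases for which
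\begin{enumerate}
\item[(i)] $\limsup_{t\to\infty}\theta_k(t)/t-\liminf_{t\to\infty}\theta_k(t)/t\geq c$ for every oscillator~$k$ in the ten populations;
\item[(ii)] $\osc R^2\geq c$;
\item[(iii)] $\osc R_\sigma\geq c$ for $\sigma=1,2,3$, where $R_\sigma$ is the order parameter of population~$\sigma$.
\end{enumerate}
In particular, for every $K>0$ and every sufficiently large~$N$ there are natural frequencies such that, on an open set of initial phases, no oscillator has an asymptotic frequency.
\end{thm}

\begin{proof}
Take the weights and frequencies from Lemma~\ref{lem:ten}, with the marked populations listed first. Let $\eta$ and~$U$ be as in Definition~\ref{def:switch}, and fix $z^0\in U$. Let~$U_N$ be the set of initial phases such that, for each~$\sigma$, the points $\Mob_{z^0_\sigma}^{-1}(e^{i\theta_k})$ of population~$\sigma$ have discrepancy less than~$\delta$. Moving each point by an angle of at most~$d$ changes the discrepancy by at most~$d/\pi$, so $U_N$ is open. Equally spaced points have discrepancy $1/N_\sigma$. Hence $U_N$ is nonempty if $\delta<\frac12\min_\sigma m_\sigma$ and $N$ is large.

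Take a solution that starts in~$U_N$. Define $z_\sigma(t)$ as in Lemma~\ref{lem:WS}, with $z_\sigma(0)=z^0_\sigma$. At most $10\delta N$ oscillators lie outside the populations, so the mean field satisfies
\[
\Big|H-\sum_\sigma m_\sigma z_\sigma\Big|\leq2\pi\delta+10\delta+10\delta\leq27\delta\qquad\text{for all }t\geq0.
\]
Thus $z$ is a $28\delta$-solution of the system of Lemma~\ref{lem:ten}. We take $28\delta\leq\eta$. By Lemma~\ref{lem:WS}, for $k$ in population~$\sigma$,
\begin{gather*}
\Delta_J\dot\theta_k=\Delta_J\Im a_\sigma+O(\delta),\qquad\Delta_JR^2=\Delta_J|Z|^2+O(\delta),\\
\Delta_JR_\sigma=\Delta_J|z_\sigma|+O(\delta),
\end{gather*}
with absolute constants. Lemma~\ref{lem:ten} bounds the first two main terms away from zero for suitable~$J$. Definition~\ref{def:switch} does the same for the third when $J=\sigma\in\{1,2,3\}$. For small~$\delta$, claims (i)--(iii) follow from~\eqref{eq:osc}. For the last statement, divide all~$N$ oscillators among the ten populations and multiply the frequencies by~$K$.
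\end{proof}

\begin{rem}
Draw the initial phases independently, those of population~$\sigma$ from the Poisson kernel centered at~$z^0_\sigma$. Their preimages under $\Mob_{z^0_\sigma}$ are then uniformly distributed. By the Glivenko--Cantelli theorem, the conclusions of Theorem~\ref{thm:main} hold with probability tending to one as $N\to\infty$.
\end{rem}

\section{Discussion and Conclusions}\label{sec:disc}

Asymptotic frequencies and the mean square order parameter are not defined for almost every solution of every Kuramoto network. Purely attractive sinusoidal coupling can make populations of identical oscillators lose synchrony in turn. Each episode lasts at least a fixed fraction of the time that has already passed, and the episodes change the speed of every oscillator. A general theory of frequency clusters for~\eqref{eq:K} must therefore work with intervals of frequencies or restrict the natural frequencies.

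The example has limitations. It rests on a hierarchy of small parameters, so that $c$ is very small and $N_0$ very large, and we have not estimated either. The open set of initial phases has positive measure for each~$N$, but we do not claim that this measure is bounded below as $N\to\infty$. We also do not construct exact heteroclinic connections in~\eqref{eq:K}. The cycle belongs to the reduced equation~\eqref{eq:RPS}, and the network follows it because all errors preserve the synchrony of each population.

This last point requires equal frequencies within the three switching populations. We expect that a small spread of these frequencies bounds the residence times. Whether asymptotic frequencies exist almost everywhere when the natural frequencies are pairwise distinct, or generic, remains open. So does the smallest number of oscillators for which they can fail to exist on an open set.

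\end{document}
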